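\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{open-problem}{Open Problem}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}

\title{Morphing Planar Graph Drawings via Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Biedl, Lubiw and Spalding-Jamieson. It states that two compatible straight-line drawings of a connected planar graph on an $O(n)\times O(n)$ grid are joined by $O(n)$ planarity-preserving linear morphs, computable in $O(n^2)$ time, through drawings that have $O(1)$ bends per edge and lie on an $O(n)\times O(n)$ grid. Our proof relies on no earlier morphing result, and shows that five bends per edge suffice.

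We first morph each drawing so that a spanning tree grows upward and the other edges form nested arches over it. We then change the tree by giving one vertex at a time a new parent. Each change takes six linear morphs, always of the same shape.
\end{abstract}

\section{Introduction}

Every planar graph with $n$ vertices has a straight-line drawing on an $O(n)\times O(n)$ grid~\cite{dFPP,Schnyder}. It is much less clear how to move between two such drawings on a grid of that size. In a \defn{linear morph}, every vertex and bend travels along a line segment at constant speed. A \defn{linear morph sequence} is a list of \defn{explicit drawings}, each joined to the next by a linear morph. It is \defn{planarity-preserving} if the drawing is planar at every moment. Two planar drawings of a connected graph are \defn{compatible} if they have the same clockwise order of edges at each vertex and the same outer face.

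\begin{open-problem}[see~\cite{BLS}]
Can any two compatible straight-line drawings on an $O(n)\times O(n)$ grid be joined by a planarity-preserving linear morph sequence whose explicit drawings are of the same kind?
\end{open-problem}

Alamdari et al.~\cite{Alamdari} keep the edges straight and use $O(n)$ linear morphs, but do not bound the grid. Barrera-Cruz, Haxell and Lubiw~\cite{BHL} obtain a small grid for Schnyder drawings. Lubiw and Petrick~\cite{LP} allow polynomially many bends per edge. Biedl, Lubiw and Spalding-Jamieson~\cite{BLS} brought this number down to a constant. We reprove their main theorem, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be compatible planar straight-line drawings of a connected $n$-vertex graph $G$ on an $O(n)\times O(n)$ grid. In $O(n^2)$ time one can compute a planarity-preserving sequence of $O(n)$ linear morphs from $P$ to $Q$ whose explicit drawings lie on an $O(n)\times O(n)$ grid and have at most five bends per edge.
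\end{theorem}

The proof in~\cite{BLS} passes to orthogonal box drawings. It aligns the ports of the boxes, solves equations for the spiralities of the edges, and schedules rounds of twists. After each round it removes zig-zags, using compaction and linear-time polygon triangulation. It finishes by invoking the theorem of Biedl, Lubiw, Petrick and Spriggs~\cite{BLPS} on morphing parallel orthogonal drawings.

We replace box drawings by \emph{tree layouts}, which are defined below from a spanning tree. The layouts of a fixed tree form a convex set, so one linear morph joins any two of them. All that remains is to change the tree, and one local operation does this.

\begin{theorem}\label{thm:layouts}
Let $H$ be a rooted plane graph with $O(n)$ edges. Take two tree layouts of $H$ on an $O(n)\times O(n)$ grid, and suppose that $k$ vertices have different parent edges in their two trees. Then the layouts are joined by $6k+1$ planarity-preserving linear morphs. Each explicit drawing lies on an $O(n)\times O(n)$ grid, has at most five bends per edge, and can be computed in $O(n)$ time.
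\end{theorem}

Several ingredients are borrowed. Step~1 of Section~\ref{sec:reduction}, which pulls edges and vertices sideways one at a time, is from~\cite[Section~3]{BLS}, where it builds on~\cite{Biedl}. We prove it afresh, with a tree traversal in place of a visibility representation. Checking planarity along horizontal lines is a device from~\cite{Alamdari,Kleist}, and quarter turns by linear morphs appear in~\cite{BLS,Chaplick}. Describing a plane graph by a spanning tree and nested non-tree edges is classical~\cite{Mullin,Bernardi}, and spanning trees guide the routing of edges in~\cite{PW}. Changing a rooted tree one parent at a time is also well known; see~\cite{Ito}. Our contribution is to morph along such changes at constant cost each (Lemma~\ref{lem:exchange}). The only result we use without proof is that a planar straight-line drawing can be extended to a triangulation of its convex hull in $O(n\log n)$ time~\cite[Section~6.2]{PS}.

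\subsection{Preliminaries}

We work in the model of~\cite{BLS}. Edges are poly-lines, and in an explicit drawing all vertices and bends are grid points. Between linear morphs we may insert or delete \defn{degenerate bends}, that is, bends at a vertex, at another bend, or at a grid point inside a segment. We do not count these steps; counting them changes lengths by a constant factor. A linear morph sequence is \defn{good} if it preserves planarity and its explicit drawings lie on an $O(n)\times O(n)$ grid with at most five bends per edge. A good sequence stays good if it is reversed or restricted to a subgraph.

Let $pq$ be a segment of an edge and $pp'q'q$ a convex quadrilateral. To \defn{push} $pq$ onto $p'q'$, insert bends at $p$ and $q$ and move them linearly to $p'$ and $q'$. The moving path stays simple and stays in the quadrilateral. So a push preserves planarity if the quadrilateral meets the rest of the drawing only at $p$ and $q$.

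\paragraph{The cut tree.}
A \defn{rooted plane graph} $H$ is a connected loopless multigraph with a planar embedding, a root vertex $s$, and a marked corner at $s$. The face containing that corner is taken as the outer face. Let $T$ be a spanning tree of $H$, rooted at $s$. Cut every non-tree edge in the middle, creating two leaves called its \defn{tips}. The result is the \defn{cut tree} $\widehat T$, whose \defn{nodes} are the vertices and the tips. Order the children of each vertex clockwise, starting after its parent edge (for $s$, at the marked corner).

A node $a$ is \defn{left of} a node $b$ if neither is an ancestor of the other and $a$ comes first in postorder. A non-tree edge $f$ with left tip $a$ and right tip $b$ \defn{encloses} the nodes that are right of $a$ and left of $b$. These are exactly the nodes inside the cycle of $T+f$. In particular, if $f$ encloses one tip of an edge then it encloses both, so the non-tree edges are nested like parentheses.

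\paragraph{Tree layouts.}
A \defn{tree layout} of $H$ for $T$, or \defn{$T$-layout}, gives each node $a$ a \defn{column} $x_a$ and a \defn{height} $y_a$, and gives each vertex $v$ a second height $z_v$, such that:
\begin{itemize}
\item[(L1)] $x_a<x_b$ whenever $a$ is left of $b$;
\item[(L2)] $y_v<z_v$ for each vertex $v$, and $z_v<y_a$ for each child $a$ of $v$;
\item[(L3)] the two tips of a non-tree edge have the same height, and it exceeds $z_c$ for each enclosed vertex $c$ and $y_c$ for each enclosed tip $c$.
\end{itemize}
Node $a$ is drawn at $(x_a,y_a)$. A vertex $v$ is joined to its child $a$ by a \defn{leg} from $v$ to $(x_a,z_v)$, followed by the vertical \defn{stem} of $a$. The two tips of a non-tree edge are joined by a horizontal \defn{roof}. Thus tree edges have one bend and the other edges have four. The \defn{pieces} of a node are its stem and the legs to its children.

If $\widehat T$ has $m$ nodes, the \defn{standard layout} takes $x_a$ to be the postorder rank of $a$, sets $y_v=2\,\mathrm{depth}(v)+1$ and $z_v=y_v+1$, and puts a roof of width $d$ at height $2m+d$. Its coordinates are positive integers less than $3m$, and it can be computed in $O(m)$ time.

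\begin{lemma}\label{lem:convex}
Every $T$-layout is planar, and the linear morph between any two $T$-layouts of $H$ preserves planarity.
\end{lemma}

\begin{proof}
Let $J_c$ be the smallest interval containing the columns of a node $c$ and its descendants. The pieces of $c$ lie over $J_c$, and siblings have disjoint intervals by (L1). The legs of a vertex $v$ end at distinct points of height $z_v$. By (L2), the stem and subtree of each child rise from there, over that child's own interval. By induction, $\widehat T$ is drawn without crossings.

Now take a roof with left tip $a$ and right tip $b$, and any other node $c$. If $c$ is an ancestor of $a$ or $b$, or is enclosed, then its pieces are lower than the roof by (L2) and (L3). Otherwise $c$ is left of $a$ or right of $b$, and $J_c$ misses $[x_a,x_b]$. Two roofs either have disjoint $x$-ranges, or are nested and have different heights. So the layout is planar.

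Conditions (L1)--(L3) and the positions of the bends are linear in the numbers $x_a,y_a,z_v$. Hence every drawing during the morph is itself a $T$-layout.
\end{proof}

\section{Algorithm Overview}

\begin{algorithm}[Reduction to tree layouts, Section~\ref{sec:reduction}]
Add a root below the drawing, triangulate, and give each other vertex a downward parent edge. Pull the edges and vertices to the left in postorder. Then raise each non-tree edge into an arch.
\end{algorithm}

\begin{algorithm}[Morphing between tree layouts, Section~\ref{sec:morph}]
Give the vertices their new parent edges one at a time, starting near the root. The old and new parent edges of a vertex $v$ close a cycle with the tree. Turn the descendants of $v$ inside this cycle through $180^\circ$, as if closing a book. Then open the book about its opposite side.
\end{algorithm}

The reduction adds different edges to $P$ and to $Q$. This does no harm: once the tree has been changed to run through $G$ itself, all but one of the added edges can be discarded. Section~\ref{sec:conclusions} gives the details.

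\section{Reduction to Tree Layouts}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Let $P$ be a planar straight-line drawing of an $n$-vertex graph $G$ on an $O(n)\times O(n)$ grid. By adding a root in the outer face and $O(n)$ edges, one can obtain a rooted plane graph $H$ such that a good sequence of length $O(n)$ leads from $P$ to a tree layout of $H$, restricted to $G$. All of this can be computed in $O(n^2)$ time.
\end{lemma}

\begin{proof}
Assume $n\ge2$. Multiply all heights by $3$, which is one linear morph. Add a root $s$ at a grid point three units below the lowest vertex, so that the vertices are not all collinear, and triangulate the convex hull. Call the graph $H$ and its drawing $P^+$, and mark the outer corner at $s$.

Every vertex $v\ne s$ has an edge that goes strictly downward, because the segment from $v$ to $s$ starts in a triangle at $v$. Take the rightmost such edge as the parent edge of $v$. This defines $T$. The children of $v$ in $\widehat T$ then correspond, in order, to its other downward edges, its horizontal edge to the left, its upward edges from left to right, and its horizontal edge to the right, where these exist.

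Our target is the following $T$-layout $D$. Each vertex $v$ keeps its height, and $z_v=y_v+1$. The columns are consecutive integers in postorder, all to the left of $P^+$. A roof of width $d$ has height $d+\max_v z_v$.

Call the vertices and the non-horizontal edges (without their endpoints) \defn{items}. We associate a node, and hence a column, with each item. For a vertex it is the vertex itself. For an edge it is the child in $\widehat T$ to which the edge leads from its lower endpoint.

\begin{claim}\label{claim:order}
If a horizontal line meets two items in $P^+$, then the node of the left item is left of the node of the right item.
\end{claim}

To see this, walk down from both intersection points to $s$, first along the item and then along parent edges. Both paths descend strictly, so the left one stays on the left until they first meet, at a vertex $c$ below the line. They reach $c$ along different upward edges, and the two nodes lie in the corresponding subtrees of $c$. This proves the claim.

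\paragraph{Step 1: pull to the left.}
Move the items in order of increasing column, taking each tree edge just before its upper endpoint. A vertex moves horizontally to its column. An edge $uw$ with $y_u<y_w$ and column $x$ is pushed onto the segment from $(x,y_u+1)$ to $(x,y_w-1)$. This edge is moved before $u$, by postorder. It is also moved before $w$, by Claim~\ref{claim:order}, since it is the parent edge of $w$ or arrives to the left of it. So both endpoints are still right of column $x$, and the quadrilateral of the push is convex.

After each move, every horizontal line meets the same items in the same order as in $P^+$. Indeed, on a line of integer height, an item is in its column if it has been moved and in its old place otherwise. By Claim~\ref{claim:order}, the moved items form a prefix of the old order and have increasing columns. Between two consecutive such lines all edges are straight, so the order is correct there too.

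The order also holds during each move. When a vertex moves, the positions on each horizontal line are interpolated linearly. A pushed edge stays between its old and new positions while all else is fixed. Finally, nothing crosses a horizontal edge, because its endpoints are consecutive items on their line. So Step~1 preserves planarity, and afterwards $T$ is drawn as in $D$.

\paragraph{Step 2: raise the arches.}
Let $f$ be a non-tree edge with left tip $a$ and right tip $b$, whose parents are $u$ and $w$ respectively. By Claim~\ref{claim:order}, $w$ is the upper endpoint of $f$, or the right endpoint if $f$ is horizontal. Write $h=y_w$. The \defn{last segment} of $f$ is the one that ends at $w$. It starts at $(x_a,h-1)$ or, if $f$ is horizontal, at $u=(x_a+1,h)$. Everything in the current drawing except the last segments is part of $D$.

Treat the non-tree edges in order of increasing $x_a$. Push the last segment of $f$ onto $[x_a,x_b]\times\{h+1\}$, and then push this horizontal segment up to height $y_a$. Now $f$ is drawn as in $D$.

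The two quadrilaterals lie in the box $[x_a,x_w]\times[h-1,y_a]$, and they do not reach under the last segment of $f$. To the right of $x_b$ they stay below height $h+1$. We check that nothing obstructs them.
\begin{itemize}
\item The roofs raised earlier are left of $x_a$ or, by nesting, above $y_a$. The pieces of nodes left of $a$ are left of $x_a$.
\item The pieces of a node right of $b$ are right of $x_w$ or, for a descendant of $w$, right of $x_b$ and at height at least $h+1$. The same holds for a last segment that starts on such a piece, since last segments run rightward and never downward.
\item All other nodes besides $a$ and $b$ are ancestors of $a$ or $b$, or are enclosed by $f$. In $P^+$ the cycle of $T+f$ has no point above height $h$. So the vertices among these nodes have height at most $h-3$, except for $w$ and, if $f$ is horizontal, $u$. Hence only segments of edges at these exceptional vertices remain to be checked. Their stems, and the enclosed edges at $w$, arrive from under the last segment of $f$. The legs of $w$ drawn so far end right of $x_b$, and the legs of $u$ end left of $x_a$. A last segment starting at $w$ runs to the right.
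\end{itemize}
So both pushes preserve planarity.

We have used $O(n)$ linear morphs, all on an $O(n)\times O(n)$ grid, and each drawing can be written down in $O(n)$ time. If we delete degenerate bends after each move, an edge has at most three bends before a push, and so at most five during it.
\end{proof}

\section{Morphing Tree Layouts}\label{sec:morph}

Throughout this section $H$ is a rooted plane graph with $O(n)$ edges.

\begin{lemma}\label{lem:exchange}
Let $e$ be the parent edge of a vertex $v$ in $T$. Let $e'\neq e$ join $v$ to a vertex outside its subtree, and put $T'=T-e+e'$. In $O(n)$ time one can compute a $T$-layout $D$, a $T'$-layout $D'$, and a good sequence of five linear morphs from $D$ to $D'$.
\end{lemma}

\begin{figure}[ht]
\centering
\newcommand{\pane}[6]{
  \fill[gray!30] (0,0) -- (#1,#2) -- ({#1-#2},{#1+#2}) -- ({-2*#2},{2*(#1)}) -- cycle;
  \foreach \rr in {0.35,0.65}
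    {\draw (\rr,-3) -- (\rr,{\rr*#3}) -- ({\rr*(#4)},{\rr*#3}) -- ({\rr*(#1)},{\rr*#2});}
  \draw[very thick,#5] (0,-3) -- ({-2*#2},{2*(#1)});
  \draw[very thick,#6] (1,-3) -- (1,#3) -- (#4,#3) -- (#1,#2)
    -- ({#1-#2},{#1+#2}) -- ({-2*#2},{2*(#1)});
  \draw ({-2*#2},{2*(#1)}) -- (-4.2,{2*(#1)+1}) -- (-4.2,3.3) node[above] {$A$};
  \fill ({-2*#2},{2*(#1)}) circle (0.2);
  \node[below] at (0.5,-3) {$C$};
}
\begin{tikzpicture}[scale=0.36]
\pane{-1}{0}{1}{-1}{blue}{red}
\begin{scope}[shift={(6.5,0)}]\pane{0}{1}{1}{0}{blue}{red}\end{scope}
\begin{scope}[shift={(13,0)}]\pane{1}{0}{0}{1}{blue}{red}\end{scope}
\begin{scope}[shift={(17,0)},xscale=-1]\pane{1}{0}{0}{1}{red}{blue}\end{scope}
\begin{scope}[shift={(23.5,0)},xscale=-1]\pane{0}{1}{1}{0}{red}{blue}\end{scope}
\begin{scope}[shift={(30,0)},xscale=-1]\pane{-1}{0}{1}{-1}{red}{blue}\end{scope}
\end{tikzpicture}
\caption{The five morphs from $D$ (far left) to $D'$ (far right). The dot is $v$, the edge $e$ is blue, and $e'$ is red. The gray region holds the vertices of $B$.}
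\label{fig:exchange}
\end{figure}

\begin{proof}
See Figure~\ref{fig:exchange}. Let $a,b$ be the left and right tips of $e$ in $\widehat{T'}$, and $a',b'$ those of $e'$ in $\widehat T$. Outside the subtree of $v$, the two cut trees differ only in that this subtree and a tip trade places. The statement is symmetric in $T$ and $T'$, so we may assume that the subtree takes the left place in $\widehat T$. Clockwise around $v$ we see $e$, some subtrees $A$, then $e'$, and some subtrees $B$. So the postorders are
\[
\widehat T:\quad L\;A\;a'\;B\;v\;C\;b'\;R,
\qquad\qquad
\widehat{T'}:\quad L\;a\;C\;B\;b\;A\;v\;R,
\]
for the same, possibly empty, sequences of nodes $L,A,B,C,R$. The tips enclosed by $e'$ are those in $B\cup C$, so they are paired among themselves. The \defn{strands} are $e'$ and the edges with one tip in $B$ and one in $C$. They are nested, with $e'$ outermost.

\paragraph{The two layouts.}
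Let $N$ be three times the number of nodes. All coordinates below are multiples of $1/N$ in $[-7,7]$, so scaling by $N$ gives an $O(n)\times O(n)$ grid. In $D$, the columns increase along the postorder and lie in these ranges:
\[
\begin{array}{c|c|c|c|c|c|c|c}
L&A&a'&B&v&C&b'&R\\\hline
(-6,-5)&(-5,-4)&-1&(-1,0)&0&(0,1)&1&(6,7)
\end{array}
\]
We place the tips of each strand symmetrically, in columns $-\rho$ and $\rho$. For $e'$ we have $\rho=1$. For any other strand let $\rho$ be its width in the standard $T$-layout divided by $N$. This leaves enough columns for the remaining nodes of $B$ and $C$.

Put $y_v=-2$ and $z_v=-1$, and give the roof of strand $\rho$ height $\rho$. Take all other heights from the standard layout, divide them by $N$, and shift them by an integer into these ranges:
\[
\begin{array}{ll}
(-4,-3)&\text{for the vertices in $L\cup C\cup R$ and the roofs with both tips in $C$;}\\
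(-1,0)&\text{for the vertices in $B$ and the roofs with both tips in $B$;}\\
(3,4)&\text{for the vertices in $A$ and the roofs with both tips in $L\cup A\cup R$.}
\end{array}
\]
Within a range, (L2) and (L3) are inherited from the standard layout. They hold between ranges, and for $v$ and the strands, because a roof within $B$ or within $C$ encloses only nodes of that set, and a strand encloses only nodes of $B\cup C$. So $D$ is a $T$-layout.

To obtain $D'$, shift $v$, $B$ and $A$ to the right by $1$, $2$ and $10$ respectively. Put $a$ at $(0,1)$ and $b$ at $(2,1)$, and give the roof of each strand $\rho<1$ height $1-\rho$. The columns follow the postorder of $\widehat{T'}$, except that $v$ precedes its own descendants, so (L1) holds. Conditions (L2) and (L3) hold as before, since the order of $L\cup A\cup R$ has not changed. Thus $D'$ is a $T'$-layout. Its mirror image in the line $x=\frac12$ has the same form as $D$, with $e$ and $e'$ exchanged and $1-\rho$ in place of $\rho$.

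\paragraph{Folding.}
We write points as complex numbers. Let $K$ be the part of $D$ in the square $[-1,0]^2$, together with $v$ and the legs from $v$ to this square. It lies in the triangle with corners $0$, $-2$ and $v=-2i$. Strand $\rho$ comes up its column to the point $\rho$, follows the scaled path $\rho\,\Gamma$, and enters $K$ at $-\rho$. Here $\Gamma$ is the poly-line through $1,\alpha,\beta,\gamma$, with the values in the first row below.
\[
\begin{array}{l|ccc|c}
&\alpha&\beta&\gamma&v=2i\gamma\\\hline
\text{start}&1+i&-1+i&-1&-2i\\
\text{after one morph}&1+i&i&i&-2\\
\text{after two morphs}&1&1&1&2i
\end{array}
\]
Insert a bend in each strand at $-\rho$, and one in $e$ at $-3i$. Each strand now has five bends: $\rho\alpha$, $\rho\beta$, $\rho\gamma$ and the ends of its two legs. Move $\alpha,\beta,\gamma$ linearly from row to row, and draw $K$ as the similar copy $-\gamma K$. The edge $e$ runs straight from $-3i$ to $v$. The legs from $v$ towards $A$ end in their columns, always one unit higher than $v$. This defines two linear morphs.

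All motion takes place in the window $[-5,6]\times[-3,3]$. The window contains only the copy of $K$, the strands, $e$, and the legs and stems from $v$ towards $A$. Let $\theta=\arg\gamma\in[0^\circ,180^\circ]$. Apart from those legs and stems, the contents occupy four sectors around the origin, and only $e$ ever touches the origin itself.
\begin{itemize}
\item The sector $[0^\circ,\theta]$ holds the paths $\rho\,\Gamma$. They are disjoint, because $\Gamma$ winds counterclockwise and meets each ray from the origin at most once.
\item The sector $[\theta,\theta+90^\circ]$ holds $-\gamma K$. This set meets the first bounding ray only at the ends $\rho\gamma$ of the paths, and the second only at $v$.
\item The sector $[\theta+90^\circ,270^\circ]$ holds the segment of $e$ from $-3i$ to $v$.
\item The sector $(270^\circ,360^\circ)$ holds the fixed vertical parts of the strands below the real axis.
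\end{itemize}
The paths $\rho\,\Gamma$ and the set $-\gamma K$ lie in the diamond $|x|+|y|\le2$, and $v$ is on the left half of its boundary. Each leg towards $A$ goes one unit up and more than two units left from $v$. So it meets the diamond only at $v$. It also avoids $e$, which lies below $v$, and the last sector, where $x>0$. The stems towards $A$ rise from the ends of these legs, to the left of everything else in the window. Hence both morphs preserve planarity.

\paragraph{Sliding.}
Fold $D'$ in the mirrored way. The contents of the square $[-1,0]^2$ have been turned by $180^\circ$ about $0$ in the folded $D$. In the folded $D'$ they have been shifted by $2$ and turned by $180^\circ$ about $1$, which gives the same position. In both drawings the strands rise straight into the square $[0,1]^2$, and $e$ and $e'$ run up its sides to $(0,1)$ and $(1,1)$, and from there to $v$. Delete the bends that folding has made degenerate, and give $e$ and $e'$ bends at these two points.

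The folded drawings now differ only in that $v$ is at $(0,2)$ or at $(1,2)$, and that $A$ with its stems is shifted by $10$. Join them by a linear morph. Between heights $1$ and $3$, the window contains only segments from $v$ to distinct points at these two heights. Above height $3$, the block $A$ slides through the empty gap between $L$ and $R$, and the roofs joining it to them only change length. So this morph preserves planarity too. Folding $D$, sliding, and unfolding $D'$ takes five morphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layouts}]
Visit the non-root vertices in preorder of the second tree, and give each its parent edge in that tree if it does not have it already. When $v$ is visited, the path from its new parent to $s$ is already that of the second tree, and so avoids $v$. Hence Lemma~\ref{lem:exchange} applies. By Lemma~\ref{lem:convex}, one morph leads from the current layout to $D$, and five more lead to $D'$. After $k$ such changes, one last morph reaches the target layout. The grid does not grow from change to change, because each $D$ is built from scratch.
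\end{proof}

\section{Conclusions}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:reduction} takes $P$ and $Q$ to tree layouts of rooted plane graphs $H_P$ and $H_Q$. Pick an edge $e_P$ of $H_P$ and an edge $e_Q$ of $H_Q$ at the root $s$. Since $P$ and $Q$ are compatible, these edges end in corners of the outer face of the same plane graph $G$. Draw both from one root $s$ in that face, and mark either corner at $s$. This gives a rooted plane graph $H_0$.

Fix a spanning tree $S$ of $G$, and apply Theorem~\ref{thm:layouts} three times:
\begin{enumerate}
\item in $H_P$, from the layout obtained from $P$ to the standard $(S+e_P)$-layout;
\item in $H_0$, from the standard $(S+e_P)$-layout to the standard $(S+e_Q)$-layout;
\item in $H_Q$, from the standard $(S+e_Q)$-layout to the layout obtained from $Q$.
\end{enumerate}
Deleting non-tree edges from a tree layout leaves a tree layout. So the end of the first sequence and the start of the second both restrict to $(S+e_P)$-layouts of $G+e_P$, and Lemma~\ref{lem:convex} joins these by one morph. The second and third sequences are joined in the same way. Restricting everything to $G$ gives a good sequence of length $O(n)$ from $P$ to $Q$, computed in $O(n^2)$ time.
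\end{proof}

\paragraph{Disconnected graphs.}
The method also covers this case, which was left open in~\cite{BLS}. Here compatible means that an orientation-preserving homeomorphism of the plane takes $P$ to $Q$. Lemma~\ref{lem:reduction} does not use connectivity. Morph to a spanning tree of $H_P$ that contains a spanning tree of each component of $G$, and discard the unused added edges. The remaining added edges are bridges, so they split no face of $G$.

For each component $F$, fix a corner on its outer boundary. Fix a second corner on the outer boundary of the face of $G$ that surrounds $F$, or at $s$ if that face is unbounded. Visit the components in a fixed order. Join the two corners for $F$ by a new edge, placed clockwise last in the second corner. Exchange it for the added edge by which the tree enters $F$, and then discard that edge. The result is a spanning tree, because the second corner is at $s$ or in a component that separates $F$ from $s$. Only vertices of $F$ change their parent edges, so this costs $O(|F|)$ morphs by Theorem~\ref{thm:layouts}. After $O(n)$ morphs, $P$ and $Q$ have become tree layouts of the same rooted plane graph, and Theorem~\ref{thm:layouts} joins them.

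\medskip
The Open Problem remains. We have not tried to minimize the number of bends, and do not know whether one or two per edge suffice, as asked in~\cite{BLS}.

\begin{thebibliography}{99}
\small
\bibitem{Alamdari} S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla, and B.~T. Wilkinson. How to morph planar graph drawings. \emph{SIAM J. Comput.} 46(2):824--852, 2017.
\bibitem{BHL} F.~Barrera-Cruz, P.~Haxell, and A.~Lubiw. Morphing Schnyder drawings of planar triangulations. \emph{Discrete Comput. Geom.} 61, 2019. arXiv:1411.6186.
\bibitem{Bernardi} O.~Bernardi. Bijective counting of tree-rooted maps and shuffles of parenthesis systems. \emph{Electron. J. Combin.} 14:R9, 2007.
\bibitem{Biedl} T.~Biedl. Height-preserving transformations of planar graph drawings. In \emph{Graph Drawing (GD 2014)}, LNCS 8871, 2014.
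\bibitem{BLPS} T.~Biedl, A.~Lubiw, M.~Petrick, and M.~Spriggs. Morphing orthogonal planar graph drawings. \emph{ACM Trans. Algorithms} 9(4), 2013.
\bibitem{BLS} T.~Biedl, A.~Lubiw, and J.~Spalding-Jamieson. Morphing planar graph drawings via orthogonal box drawings. In \emph{Graph Drawing and Network Visualization (GD 2024)}, LIPIcs 320, article 40, 2024. arXiv:2409.04074.
\bibitem{Chaplick} S.~Chaplick, P.~Kindermann, J.~Klawitter, I.~Rutter, and A.~Wolff. Morphing rectangular duals. arXiv:2112.03040.
\bibitem{dFPP} H.~de~Fraysseix, J.~Pach, and R.~Pollack. How to draw a planar graph on a grid. \emph{Combinatorica} 10(1):41--51, 1990.
\bibitem{Ito} T.~Ito, Y.~Iwamasa, Y.~Kobayashi, Y.~Nakahata, Y.~Otachi, and K.~Wasa. Reconfiguring (non-spanning) arborescences. arXiv:2107.03092.
\bibitem{Kleist} L.~Kleist, B.~Klemz, A.~Lubiw, L.~Schlipf, F.~Staals, and D.~Strash. Convexity-increasing morphs of planar graphs. \emph{Comput. Geom.} 84, 2019. arXiv:1802.06579.
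\bibitem{LP} A.~Lubiw and M.~Petrick. Morphing planar graph drawings with bent edges. \emph{J. Graph Algorithms Appl.} 15(2), 2011.
\bibitem{Mullin} R.~C. Mullin. On the enumeration of tree-rooted maps. \emph{Canad. J. Math.} 19:174--183, 1967.
\bibitem{PW} J.~Pach and R.~Wenger. Embedding planar graphs at fixed vertex locations. \emph{Graphs Combin.} 17:717--728, 2001.
\bibitem{PS} F.~P. Preparata and M.~I. Shamos. \emph{Computational Geometry: An Introduction}. Springer, 1985.
\bibitem{Schnyder} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc. SODA 1990}, pages 138--148.
\end{thebibliography}

\end{document}
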